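\documentclass{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Fbar}{\overline{\mathbf{F}}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\ord}{ord}

\title[$\ell$-torsion in superelliptic Jacobians]{A short proof of the constraints on $\ell$-torsion in degree $\ell$ superelliptic Jacobians over $\F_q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J$ be the Jacobian of a curve $y^\ell=f(x)$ with $f$ irreducible over $\F_q$. Li, Love and Stubley bounded the $\ell$-rank of $J(\F_q)$ from both sides, determined its parity, and refined the bounds by power residue conditions on $f$. We give a short, self-contained proof of these results. The parity comes from a symmetric form on the generalized $1$-eigenspace of Frobenius. The residue conditions come from evaluating one identity of rational functions at two points, with no use of Galois cohomology or class field theory. The argument also improves the lower bounds when $\deg f$ and the order of $q$ modulo $\ell$ are both even.
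\end{abstract}

\maketitle

\section{Introduction}

Genus theory determines the $2$-rank of the class group of an imaginary quadratic field from its ramified primes. For an odd prime $\ell$, the $\ell$-rank for a pure field $\Q(\sqrt[\ell]{N})$ depends on finer information, even when $N$ is prime. Li, Love and Stubley \cite{LLS} studied the function field counterpart $\F_q(x,\sqrt[\ell]{f})$, with $f$ irreducible of degree prime to $\ell$, and found it to be more rigid. For example, if $\deg f$ is even, then the $\ell$-rank equals $(\ell-1)/2$ when $q\equiv-1\bmod\ell$, and it is odd when $q$ is a primitive root modulo $\ell$.

Their proof follows the Frobenius eigenvectors for all eigenvalues $q^n$ through a filtration of the $\ell$-torsion of the Jacobian. The obstructions to lifting eigenvectors are controlled by relations between Jordan chains and by Galois cohomology, and the results are then assembled by counting arguments. In this paper we work with the eigenvalue $1$ alone. The problem becomes one about a single unipotent orthogonal matrix, and the entries that matter can be computed by hand.

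\subsection{Main results}

Throughout, $\ell$ is an odd prime, $q$ is a prime power with $\ell\nmid q$, and $f\in\F_q[x]$ is irreducible of degree $d$ with $\ell\nmid d$. Write $C$ for the smooth projective model of $y^\ell=f(x)$, $J$ for its Jacobian, and $\gamma$ for the order of $q$ in $\F_\ell^\times$. Put
\[
r_\ell(C):=\dim_{\F_\ell}J[\ell](\F_q),\qquad e:=\gcd(d,\gamma),\qquad m:=\frac{\ell-1}{\gamma}.
\]
The first result is \cite[Theorem 1.3]{LLS}.

\begin{theorem}\label{thm:main}
Let $B:=(e-1)m$. Then $\min\{B,1\}\le r_\ell(C)\le B$ and $r_\ell(C)\equiv B\bmod 2$.
\end{theorem}

The next extends \cite[Proposition 1.5]{LLS}, which is the case $e=2$.

\begin{proposition}\label{prop:even}
If $e$ is even, then $r_\ell(C)\ge m$. If $e=2$, then $r_\ell(C)=m$.
\end{proposition}

Now suppose $3\le\gamma\mid d$. Factor $f=f_1\cdots f_\gamma$ into irreducibles over $\F_{q^\gamma}$, so that raising coefficients to the $q$-th power takes $f_i$ to $f_{i+1}$, with indices modulo $\gamma$. Define
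\begin{align*}
h_n&:=\prod_{i=1}^{\gamma}f_i^{\,q^{(i-1)(\gamma-n)}-1}\qquad(1\le n\le\gamma-1),\\
\T&:=\{1\}\cup\{2\le n\le\gamma-1: h_n\text{ is an $\ell$-th power in }\F_{q^\gamma}[x]/(f_1)\}.
\end{align*}

\begin{theorem}\label{thm:refined}
Suppose $3\le\gamma\mid d$, and let $B':=|\T|\,m$. Then $\min\{B',2\}\le r_\ell(C)\le B'$ and $r_\ell(C)\equiv B'\bmod 2$. If $\gamma$ is even and $\T\ne\{1\}$, then $r_\ell(C)\ge m+2\ge3$.
\end{theorem}

This contains \cite[Theorem 1.6]{LLS}, whose last assertion is that $r_\ell(C)\ge3$ when $\gamma$ is even and $1+\gamma/2\in\T$.

\subsection{Results from linear algebra}

Let $F$ denote Frobenius, and let $M\subseteq J[\ell]$ be its generalized eigenspace for the eigenvalue $1$. Thus $r_\ell(C)$ is the nullity of the nilpotent operator $F-1$ on $M$. Let $\zeta$ generate the covering group of $x\colon C\to\mathbf P^1$ over $\Fbar_q$, write $\langle\ ,\ \rangle$ for the Weil pairing, and define an operator on $J[\ell]$ by
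\begin{equation}\label{eq:eta}
\eta:=\sum_{a\in\F_\ell^\times}a^{-1}\zeta^a.
\end{equation}

\begin{theorem}\label{thm:form}
The space $M$ has dimension $B$, and $(v,w):=\langle v,\eta w\rangle$ is a nondegenerate symmetric bilinear form on $M$ which is preserved by $F$.
\end{theorem}

Theorem~\ref{thm:main} follows at once, because the fixed space of a unipotent isometry of such a form has even codimension. Proposition~\ref{prop:even} comes from applying the same parity argument after multiplying by powers of $\eta^\gamma$.

\subsection{Results from a computation with divisors}

In a suitable basis of $M$, the matrix of $F-1$ is strictly upper triangular. For $3\le\gamma\mid d$, Theorem~\ref{thm:entries} shows that the $\ell$-th power residue symbols of $h_2,\dots,h_{\gamma-1}$ modulo $f_1$ appear on its superdiagonal, up to a factor $d$. This gives the bounds of Theorem~\ref{thm:refined}. The corresponding criterion \cite[Theorem 1.13]{LLS} is obtained there from Selmer groups, the Greenberg--Wiles formula, cup products and Poitou--Tate duality. Here Lemma~\ref{lem:twopoints} takes the place of Sections 4--6 of \cite{LLS}.

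\subsection{Prior work}

The closest work is \cite{LLS}, from which we take the statements and the starting point: the $1-\zeta$ filtration, its generalized eigenvectors, and the idea of replacing $1-\zeta$ by an operator satisfying $F\eta=q\eta F$. On $J[\ell]$, the operator \eqref{eq:eta} is the negative of the truncated logarithm used there. Writing it as a character sum reduces the commutation relation, proved in \cite[Appendix A]{LLS}, to a change of variable. It also shows that $\eta$ is skew-adjoint on all of $J[\ell]$, whereas \cite[Lemma 3.1]{LLS} gives this for a range of filtration steps. This is what makes Theorem~\ref{thm:form} possible, and it lets us bypass the theory of ``rooftops'' \cite[Proposition 1.10, Theorems 1.11 and 1.12]{LLS}. The cohomological method of \cite{LLS} goes back to work over $\Q$ of Wake--Wang-Erickson \cite{WWE} and Schaefer--Stubley \cite{SS}.

Several other ideas below have precedents. Lemma~\ref{lem:free} is well known; see \cite{PS,Schaefer} and \cite[Section 2]{Garnek}. Changing the symmetry of a pairing by a purely imaginary cyclotomic element is a device used by Mazur--Rubin \cite[Appendix A]{MR}, and by Garnek \cite[Section 2]{Garnek} for superelliptic Jacobians. The parity property of unipotent isometries is classical \cite{Wall}, and Elsenhans--Jahnel \cite{EJ} apply it to Frobenius on \'etale cohomology. Finally, Lemma~\ref{lem:twopoints} is in essence a case of the explicit $(1-\zeta)$-descent of Poonen--Schaefer and Schaefer \cite{PS,Schaefer}.

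None of these results is assumed. Apart from basic facts about divisors on curves, we use only the rank of the Tate module and the properties of the Weil pairing listed in Section~\ref{sec:setup}.

\section{Structure of $J[\ell]$}

In this section we construct a basis of $M$ in which $F$ is triangular.

\subsection{Notation and setup}\label{sec:setup}

\begin{itemize}
\item $\omega\in\Fbar_q$ is a primitive $\ell$-th root of unity.
\item $\zeta(x,y):=(x,\omega y)$ and $F(x,y):=(x^q,y^q)$. These permutations of $C(\Fbar_q)$ act on divisors and on $J(\Fbar_q)$, and they satisfy $F\zeta=\zeta^qF$.
\item $\alpha$ is a root of $f$, taken to be a root of $f_1$ when $3\le\gamma\mid d$, and $P_i:=(\alpha^{q^i},0)$ for $i\in\Z/d\Z$.
\item $\infty$ is the only pole of $x$ on $C$; it is unique because $\ell\nmid d$. The map $x$ is totally ramified at $\infty$ and the $P_i$, and unramified elsewhere. Hence $C$ has genus $(\ell-1)(d-1)/2$, and
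\[
\divisor(x-\alpha^{q^i})=\ell(P_i-\infty),\qquad \divisor(y)=\sum_i(P_i-\infty).
\]
\item $V:=J[\ell](\Fbar_q)$ is the reduction modulo $\ell$ of the Tate module $T_\ell J$, which is free of rank $(\ell-1)(d-1)$ over $\Z_\ell$. We write $p_i\in V$ for the class of $P_i-\infty$.
\item $\langle\ ,\ \rangle\colon V\times V\to\F_\ell$ is the Weil pairing, written additively. It is bilinear, alternating and nondegenerate, with $\langle Fv,Fw\rangle=q\langle v,w\rangle$ and $\langle\zeta v,\zeta w\rangle=\langle v,w\rangle$; see \cite[Section 16]{Milne}.
\end{itemize}

\subsection{The filtration and the operator $\eta$}

For $0\le k\le\ell-1$, let $V^k$ be the kernel of $(1-\zeta)^k$ on $V$.

\begin{lemma}\label{lem:free}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $V$ is free of rank $d-1$ over $\F_\ell[X]/(1-X)^{\ell-1}$, where $X$ acts as $\zeta$.
\item $V^1$ is spanned by the $p_i$, subject only to the relation $\sum_ip_i=0$. In particular, the characteristic polynomial of $F$ on $V^1$ is $(X^d-1)/(X-1)$.
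\end{enumerate}
\end{lemma}

\begin{proof}
The operator $1+\zeta+\dots+\zeta^{\ell-1}$ sends a divisor of degree $0$ to a pullback from $\mathbf P^1$, so it kills $J$. Therefore $T_\ell J$ is a finitely generated torsion-free module over the discrete valuation ring $\Z_\ell[X]/(1+X+\dots+X^{\ell-1})$. It is then free, of rank $d-1$, and reducing modulo $\ell$ gives (a).

Each $p_i$ lies in $V^1$. Suppose $\sum_i a_i(P_i-\infty)=\divisor(g)$. Then $g\circ\zeta$ is a constant multiple of $g$, so $g\in y^j\,\Fbar_q(x)$ for some $j$, and every $a_i$ is congruent to $j$ modulo $\ell$. So the only relation is the stated one, and the $p_i$ span a space of dimension $d-1$. By (a) this space is $V^1$. The last claim follows from $Fp_i=p_{i+1}$.
\end{proof}

\begin{lemma}\label{lem:eta}
We have $\eta\equiv1-\zeta$ modulo $(1-\zeta)^2\,\F_\ell[\zeta]$. Moreover,
\[
F\eta=q\eta F\qquad\text{and}\qquad\langle\eta v,w\rangle=-\langle v,\eta w\rangle\quad\text{for all }v,w\in V.
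\]
\end{lemma}

\begin{proof}
At $X=1$, the polynomial $\sum_{a=1}^{\ell-1}a^{-1}X^a\in\F_\ell[X]$ has value $0$ and derivative $-1$. This is the first claim. For $b\in\F_\ell^\times$, a change of variable gives $\sum_aa^{-1}\zeta^{ab}=b\eta$. Conjugation by $F$ replaces $\zeta$ by $\zeta^q$, and taking adjoints replaces $\zeta$ by $\zeta^{-1}$, so the other two claims are the cases $b=q$ and $b=-1$.
\end{proof}

Since $1-\zeta$ is nilpotent on $V$, the operator $\eta$ is $1-\zeta$ times a unit of $\F_\ell[\zeta]$. By Lemma~\ref{lem:free}(a), it follows that
\begin{equation}\label{eq:filtration}
V^k=\ker\eta^k=\eta^{\ell-1-k}V.
\end{equation}
These subspaces are stable under $F$.

\subsection{The generalized $1$-eigenspace}

Put $M^k:=M\cap V^k$ and
\[
I:=\{0\le n\le\ell-2:\ \gamma\mid dn,\ \gamma\nmid n\}.
\]
Among any $\gamma$ consecutive integers, exactly $e-1$ satisfy the two divisibility conditions. Let $0\le n\le\ell-2$. By Lemma~\ref{lem:free}(b), $q^n$ is an eigenvalue of $F$ on $V^1$ if and only if $n\in I$. In that case it is a simple eigenvalue, as $\ell\nmid d$, and an eigenvector is
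\[
u_n:=\sum_{i\in\Z/d\Z}q^{-in}p_i.
\]

\begin{lemma}\label{lem:basis}
There is a basis $(v_n)_{n\in I}$ of $M$ such that $\eta^nv_n=u_n$ and each $M^k$ is spanned by the $v_n$ with $n<k$. In particular $\dim M=B$, $\dim M^\gamma=e-1$ and $M^1=0$. Moreover, $(F-1)M^{n+1}\subseteq M^n$ for $0\le n\le\ell-2$.
\end{lemma}

\begin{proof}
By \eqref{eq:filtration}, $\eta^n$ induces an isomorphism $V^{n+1}/V^n\to V^1$. The generalized $1$-eigenspace of $F$ on the source is $M^{n+1}/M^n$. Since $F\eta^n=q^n\eta^nF$, it maps isomorphically onto the generalized $q^n$-eigenspace of $V^1$, which is $\F_\ell u_n$ for $n\in I$ and zero otherwise. Choose $v_n\in M^{n+1}$ mapping to $u_n$. The last claim holds because $F$ is unipotent on $M^{n+1}/M^n$, a space of dimension at most $1$.
\end{proof}

\section{A symmetric form from the Weil pairing}

We now prove Theorem~\ref{thm:form} and draw two consequences for the rank of $F-1$.

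\begin{proof}[Proof of Theorem~\ref{thm:form}]
The dimension was found in Lemma~\ref{lem:basis}. Define $(v,w)=\langle v,\eta w\rangle$ on all of $V$. By Lemma~\ref{lem:eta},
\[
(w,v)=-\langle\eta w,v\rangle=(v,w),\qquad (Fv,Fw)=q^{-1}\langle Fv,F\eta w\rangle=(v,w).
\]
The radical of this form on $V$ is $\ker\eta=V^1$. For large $N$ we have $V=M\oplus(F-1)^NV$. The two summands are orthogonal, because the adjoint $(F^{-1}-1)^N$ of $(F-1)^N$ kills $M$. So the radical of the form on $M$ is $M\cap V^1=M^1=0$.
\end{proof}

\begin{lemma}\label{lem:evenrank}
Let $t$ be an operator on $M$ which commutes with $F$ and is self-adjoint for $(\ ,\ )$. Then $t(F-1)M$ has even dimension.
\end{lemma}

\begin{proof}
The bilinear form $(v,t(F-F^{-1})w)=(v,tFw)-(w,tFv)$ on $M$ is alternating, so its rank is even. By nondegeneracy, this is the rank of $t(F-F^{-1})=t(F-1)(1+F^{-1})$. The last factor is invertible on $M$, since $F$ is unipotent there and $\ell$ is odd.
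\end{proof}

\begin{lemma}\label{lem:growth}
Suppose $e$ is even, and let $s$ be the nullity of $F-1$ on $M^\gamma$. Then $r_\ell(C)\ge m+s-1$.
\end{lemma}

\begin{proof}
Let $t:=\eta^\gamma$. By Lemma~\ref{lem:eta}, $t$ commutes with $F$ and hence acts on $M$, and it is self-adjoint because $\gamma$ is even. So each $W_j:=t^j(F-1)M$ has even dimension. The kernel of the surjection $t\colon W_j\to W_{j+1}$ then has even dimension too. It lies in $M^\gamma$, which has odd dimension $e-1$, so $\dim W_j-\dim W_{j+1}\le e-2$. Also $t^m=0$, so $W_{m-1}$ lies in $(F-1)M^\gamma$, which has dimension $e-1-s$. Therefore
\[
(e-1)m-r_\ell(C)=\dim W_0\le(m-1)(e-2)+(e-1-s),
\]
which rearranges to the claim.
\end{proof}

\section{Power residue conditions}

This section is needed only for Theorem~\ref{thm:refined}, and in it we assume $3\le\gamma\mid d$. Define a homomorphism $\chi\colon\F_{q^d}^\times\to\F_\ell$ by $a^{(q^d-1)/\ell}=\omega^{\chi(a)}$. Evaluation at $\alpha$ identifies $\F_{q^\gamma}[x]/(f_1)$ with $\F_{q^d}$, and $f_1\nmid h_n$. So for $2\le n\le\gamma-1$,
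\begin{equation}\label{eq:T}
n\in\T\iff\chi(h_n(\alpha))=0.
\end{equation}

We may assume that $f$ and the $f_i$ are monic. Indeed, $\ell\nmid q-1$, so rescaling $y$ by an element of $\F_q^\times$ makes $f$ monic. If $f_1$ has leading coefficient $\lambda$, then making the $f_i$ monic divides $h_n$ by a power of $\lambda$. For $2\le n\le\gamma-1$ the exponent is congruent to $\sum_{i=0}^{\gamma-1}(q^{i(1-n)}-q^i)\equiv0$ modulo $\ell$, so $\chi(h_n(\alpha))$ does not change.

\subsection{The superdiagonal of Frobenius}

For $n\in I$, let $\bar n\in\{1,\dots,\gamma-1\}$ be its residue modulo $\gamma$. If $\bar n\ge2$, then $n-1\in I$, and by Lemma~\ref{lem:basis} there is a unique $c_n\in\F_\ell$ with
\begin{equation}\label{eq:cn}
(F-1)v_n\equiv c_nv_{n-1}\pmod{M^{n-1}}.
\end{equation}

\begin{theorem}\label{thm:entries}
Let $n\in I$ with $\bar n\ge2$. Then $d\,c_n=\chi(h_{\bar n}(\alpha))$. In particular, $c_n=0$ if and only if $\bar n\in\T$.
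\end{theorem}

We prove this using $\Phi:=F^d$, which commutes with $\zeta$ and fixes $\infty$ and every $P_i$.

\begin{lemma}\label{lem:twopoints}
Let $2\le n\le\gamma-1$. If $w\in V$ and $c\in\Z$ satisfy $(1-\zeta)w=u_n$ and $(\Phi-1)w=c\,u_{n-1}$, then $c\equiv\chi(h_n(\alpha))\bmod\ell$.
\end{lemma}

\begin{proof}
For $g\in\Fbar_q(C)^\times$, let $\zeta g:=g\circ\zeta^{-1}$, and let $\Phi g$ be obtained by raising the coefficients of $g$ to the power $q^d$. Both actions commute with taking divisors.

Choose integers $a,j$ with $\ell a+dj=-1$. Then $z:=x^ay^j$ is a uniformizer at $\infty$, with $\Phi z=z$ and $\zeta z=\omega^{-j}z$. Call a function \emph{monic} if its Laurent expansion in $z$ has leading coefficient $1$. Monic polynomials in $x$ are monic in this sense, because $xz^\ell=(f/x^d)^j$ takes the value $1$ at $\infty$.

For $1\le k\le\gamma-1$, the divisor $E_k:=\frac1\ell\divisor(h_k)$ is supported on $\infty$ and the $P_i$, so it is fixed by $\zeta$ and $\Phi$. Its coefficient at $P_i$ is congruent to $q^{-ik}-1$ modulo $\ell$, and its coefficient at $P_0$ is exactly $0$. Hence its class is $u_k$, and its coefficient at $\infty$ is congruent to $\sum_{i\in\Z/d\Z}(1-q^{-ik})\equiv d$ modulo $\ell$.

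Represent $w$ by a divisor $D$ whose support avoids $P_0$ and $\infty$. By hypothesis there are monic functions $g,b\in\Fbar_q(C)^\times$ with
\[
\divisor(g)=E_n-(1-\zeta)D,\qquad\divisor(b)=cE_{n-1}-(\Phi-1)D.
\]
Both are units at $P_0$, and $\ord_\infty b\equiv cd\bmod\ell$. The norm $\prod_{i=0}^{\ell-1}\zeta^ig$ has divisor $\ell E_n$, and it is monic because $\prod_{i=0}^{\ell-1}\omega^i=1$. It therefore equals $h_n$, and so $g(P_0)^\ell=h_n(\alpha)$.

The functions $\Phi g/g$ and $b/\zeta b$ both have divisor $-(\Phi-1)(1-\zeta)D$. Thus
\[
\frac{\Phi g}{g}=\kappa\,\frac{b}{\zeta b}
\]
for a constant $\kappa$. Evaluating at $\infty$ gives $1=\kappa\,\omega^{jcd}=\kappa\,\omega^{-c}$. Evaluating at $P_0$ gives $g(P_0)^{q^d-1}=\kappa$. Hence $\omega^c=h_n(\alpha)^{(q^d-1)/\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entries}]
Since $(F-1)^2v_n\in M^{n-1}$, the congruence \eqref{eq:cn} gives $(\Phi-1)v_n\equiv dc_nv_{n-1}$ modulo $M^{n-1}$. Put $w:=\eta^{n-1}v_n\in V^2$. Applying $\eta^{n-1}$, we get $(\Phi-1)w=dc_nu_{n-1}$. By Lemma~\ref{lem:eta}, $(1-\zeta)w=\eta w=u_n$. As $u_n=u_{\bar n}$ and $u_{n-1}=u_{\bar n-1}$, the result follows from Lemma~\ref{lem:twopoints} and \eqref{eq:T}.
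\end{proof}

\subsection{A symmetry of $\T$}

\begin{lemma}\label{lem:symmetry}
The set $\T\setminus\{1\}$ is stable under $n\mapsto\gamma+1-n$. If $\gamma$ is even, then $|\T|$ is odd.
\end{lemma}

\begin{proof}
For nonzero $i\in\Z/d\Z$, put $\lambda_i:=\chi(\alpha-\alpha^{q^i})$. From $\alpha-\alpha^{q^i}=-(\alpha-\alpha^{q^{-i}})^{q^i}$ and $\chi(-1)=0$ we get $\lambda_i=q^i\lambda_{-i}$. Replacing $i$ by $-i$ then shows that the sums $S_n:=\sum_{i\ne0}q^{-in}\lambda_i$ satisfy $S_n=S_{\gamma+1-n}$. Since $\chi(h_n(\alpha))=S_n-S_0$, the first claim follows from \eqref{eq:T}. For even $\gamma$, the involution has no fixed point.
\end{proof}

\section{Consequences for the $\ell$-rank}

It remains to read off the main results. Let $K:=J[\ell](\F_q)$, the kernel of $F-1$ on $M$. In the arguments for Theorem~\ref{thm:refined} we assume $3\le\gamma\mid d$, so that $e=\gamma$.

\subsection{Upper bounds}

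For Theorem~\ref{thm:main}, we have $r_\ell(C)\le\dim M=B$.

For Theorem~\ref{thm:refined}, filter $K$ by the subspaces $K\cap M^n$. This shows that $r_\ell(C)$ is the number of $n\in I$ for which $K$ meets $v_n+M^n$. If $n$ is such an index and $\bar n\ge2$, then \eqref{eq:cn} and $(F-1)M^n\subseteq M^{n-1}$ force $c_n=0$. By Theorem~\ref{thm:entries}, every such index therefore has $\bar n\in\T$. Each nonzero residue occurs $m$ times in $I$, so $r_\ell(C)\le|\T|\,m=B'$.

\subsection{Parity}

By Lemma~\ref{lem:evenrank} with $t=1$, the number $B-r_\ell(C)=\dim(F-1)M$ is even.

For Theorem~\ref{thm:refined}, we check that $B-B'=(\gamma-1-|\T|)m$ is even. If $\gamma$ is odd, then $m$ is even. If $\gamma$ is even, then $\gamma-1-|\T|$ is even by Lemma~\ref{lem:symmetry}.

\subsection{Lower bounds}

If $B\ge1$, then $M\ne0$, so the nilpotent operator $F-1$ has a nonzero kernel on $M$. This completes the proof of Theorem~\ref{thm:main}.

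If $e$ is even, then $M^\gamma\ne0$, so for the same reason $s\ge1$ in Lemma~\ref{lem:growth}. Hence $r_\ell(C)\ge m$. When $e=2$ this meets the upper bound $B=m$, and Proposition~\ref{prop:even} is proved.

For Theorem~\ref{thm:refined} there are three cases.
\begin{itemize}
\item If $\gamma$ is odd, then $B$ is positive and even, so $r_\ell(C)\ge2$ by Theorem~\ref{thm:main}.
\item If $\gamma$ is even and $\T=\{1\}$, then $r_\ell(C)\ge m=B'$ by Proposition~\ref{prop:even}.
\item Suppose $\gamma$ is even and $\T$ contains some $n\ge2$. Then $c_n=0$, so $F-1$ maps $M^{n+1}\subseteq M^\gamma$ into $M^{n-1}$, which has codimension $2$ in $M^{n+1}$. Thus $s\ge2$, and Lemma~\ref{lem:growth} gives $r_\ell(C)\ge m+1$. Since $r_\ell(C)\equiv(\gamma-1)m\equiv m\bmod2$, we conclude that $r_\ell(C)\ge m+2$.
\end{itemize}
This completes the proof of Theorem~\ref{thm:refined}.\qed

\end{document}
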